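\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\Cf}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\xx}{\mathbf{x}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Primality and universality for slack models]{Primality and universality for slack models of polytopes}
\author{Claude}
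\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Up to column scaling, the slack variety of a polytope is birational to a Grassmannian model and, under an irreducibility hypothesis, to a reduced slack model. In this paper we sharpen these equivalences to an isomorphism and an open immersion of schemes over $\ZZ$, and we determine the dimensions in which the hypothesis is needed. Up to dimension three, all slack ideals and reduced slack ideals are prime, so the hypothesis can be dropped. From dimension four on it cannot. We give a counterexample with $12$ vertices and prove a universality theorem: every affine scheme of finite type over $\ZZ$, together with any principal open subscheme that has a real point, occurs up to free parameters as the reduced and the full slack model of a $4$-polytope. In particular, slack ideals of $4$-polytopes can be non-radical and can have embedded primes.
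\end{abstract}

\maketitle

\section{Introduction}

The theory of realization spaces of polytopes changes abruptly between dimensions three and four. By the work of Legendre and Steinitz \cite{SR}, the realizations of a $3$-polytope form a manifold whose dimension can be read off from the number of edges. Mn\"ev \cite{Mnev} showed that realization spaces of polytopes in general can be as complicated as arbitrary primary semialgebraic sets, and Richter-Gebert \cite{RG} showed that $4$-polytopes suffice for this (see also \cite{Ver}).

These theorems concern convex real realizations. The \emph{slack ideal} $I_P$ of a polytope $P$, introduced in \cite{GPRT} and developed in \cite{GMTW1,GMTW2}, holds more information. The positive part of its variety models the realization space, but the ideal also records complex solutions, components without convex realizations, and multiplicities. Less is known about this structure. The slack ideal of the $8$-dimensional Perles polytope is not prime \cite{GMTW2}. We know of no earlier example of a polytope with a non-radical slack ideal, and of no primality theorem covering all $3$-polytopes.

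Gouveia, Macchia and Wiebe \cite{GMW} compared the slack model with other models. They showed that the nonzero real part of the slack variety, up to column scaling, is birationally equivalent to a Grassmannian model \cite[Theorem 4.7]{GMW}. From this they derived a \emph{reduced slack model}, in which the columns of $h$ simplicial facets are deleted and a set $F$ of facets is kept. If $P$ is realizable and the reduced variety is irreducible, then its product with $\CC^h$ is birationally equivalent to the slack variety \cite[Proposition 6.9]{GMW}. Reduced slack matrices have since become a practical tool \cite{GMW2}. Most recently they were used to prove that all $4091$ prismatoids of Criado and Santos are non-realizable \cite{CW}.

In this paper we determine how the reduced model can differ from the full one. After restating the two equivalences at the level of schemes, we prove that for $d\le 3$ every reduced slack ideal of a $d$-polytope is prime, and so is $I_P$. The irreducibility hypothesis is therefore superfluous in these dimensions. For each $d\ge4$ we prove that, up to free parameters, the two models are subject to only the obvious constraints: the full model is a principal open subscheme of the reduced one, and it has a real point. This holds even if a single column is deleted.

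The result in dimension three uses an ordering of the vertex-facet incidence graph, an idea that goes back to Steinitz \cite{SR} and also appears in \cite{BDH,RSZ}. Those arguments rely on convexity to know that three vertices of a facet are not collinear, which can fail on the slack variety. We choose the ordering so that the zero pattern alone forces the independence that is needed.

Universality for schemes is known for matroids, by work of Lafforgue \cite{Laf}, Lee and Vakil \cite{LV} and Cartwright \cite{Car}; see \cite{Roy} for recent refinements. Our encoding of equations by lines is a variant of theirs, and combines von Staudt's constructions with Lafforgue's shift by a generic parameter. The new step is the passage from lines to $4$-polytopes over an arbitrary base ring. It uses a distinguished edge which acts like the two new points of a Lawrence extension in the transmitters of \cite{RG}. We do not control the topology of the positive part, so our theorem complements that of Richter-Gebert and does not contain it.

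\medskip
{\bf Organization of the paper.} In Section~\ref{sec:models} we define the models over $\ZZ$ and compare them in Theorem~\ref{thm:iso}. In Section~\ref{sec:three} we prove primality up to dimension three (Theorem~\ref{thm:three}) and remove the irreducibility hypothesis there (Corollary~\ref{cor:three}). In Section~\ref{sec:four} we give a small $4$-polytope for which it cannot be removed. Section~\ref{sec:univ} contains the universality theorem (Theorem~\ref{thm:univ}) and its consequences for slack ideals (Corollary~\ref{cor:univ}).

\section{The slack and Grassmannian models}\label{sec:models}

Let $P$ be a convex $d$-polytope, $d\geq1$, with $v$ vertices and $f$ facets. We identify faces with their vertex sets. Schemes are described by their points over an arbitrary commutative ring $R$. Vectors in $R^n$ are \emph{independent} if they are linearly independent over every residue field of $R$. A vector \emph{avoids} a direct summand $L\subset R^n$ if it lies outside $L$ over every residue field.

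A \emph{flag} is a sequence of facets $G_0,\dots,G_d$ such that $\sigma_k=G_{k+1}\cap\dots\cap G_d$ has dimension $k$ for $-1\le k<d$. We put $\sigma_d=P$ and choose vertices $i_k\in\sigma_k\setminus\sigma_{k-1}$ for $0\le k\le d$. Then $i_j\in G_k$ for $j<k$, and $i_k\notin G_k$. Every maximal chain of faces comes from a flag.

\begin{definition}
Let $F$ be a set of facets containing a flag. The matrix $S_F(\xx)$ has a row for each vertex $i$ and a column for each $G\in F$. Its entry is $0$ if $i\in G$, and a variable $x_{i,G}$ otherwise. The \emph{slack scheme} of $F$ is
\[
\Sl_F=\Spec \ZZ[\xx^{\pm1}]\big/\langle (d+2)\text{-minors of }S_F(\xx)\rangle .
\]
The ideal $I_F\subset\CC[\xx]$ is the saturation of the ideal of these minors by the product of the variables. When $F$ consists of all facets we write $\Sl_P$ and $I_P$.
\end{definition}

The complex points of $\Sl_F$ form the nonzero part of the variety $\VV(I_F)$. Since $I_F$ is saturated, its primary decomposition corresponds to that of the complexification of $\Sl_F$. We write $\VV_+(I_P)$ for the set of positive real points of $\Sl_P$. It consists of the slack matrices of realizations of $P$ with their positive row and column scalings \cite{GMTW1}.

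An \emph{$F$-configuration} over $R$ consists of vectors $p_i\in R^{d+1}$, one for each vertex, and linear forms $\alpha_G$, one for each $G\in F$, such that $\alpha_G(p_i)$ is zero for $i\in G$ and a unit for $i\notin G$. These form a scheme $\Cf_F$. By the span of a face we mean the span of the vectors of its vertices.

\begin{lemma}\label{lem:flag}
For an $F$-configuration and a flag in $F$, the vectors $p_{i_0},\dots,p_{i_d}$ form a basis of $R^{d+1}$. The span of $\sigma_k$ has basis $p_{i_0},\dots,p_{i_k}$, and every vertex outside $\sigma_k$ avoids it. Moreover, $\alpha_{G_d}$ is a unit multiple of $\det(p_{i_0},\dots,p_{i_{d-1}},\,\cdot\,)$.
\end{lemma}

\begin{proof}
The matrix $(\alpha_{G_k}(p_{i_j}))$ is triangular with units on the diagonal. So the $p_{i_j}$ form a basis, and the common kernel of $\alpha_{G_{k+1}},\dots,\alpha_{G_d}$ is spanned by $p_{i_0},\dots,p_{i_k}$. This kernel contains the vertices of $\sigma_k$. On any other vertex one of these forms takes a unit value. The two forms in the last assertion are surjective and have the same kernel.
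\end{proof}

\begin{lemma}\label{lem:factor}
The map sending a configuration to the matrix $(\alpha_G(p_i))$ identifies $\Sl_F(R)$ with the set of $GL_{d+1}(R)$-orbits on $\Cf_F(R)$, and $\Cf_F\cong\Sl_F\times GL_{d+1}$.
\end{lemma}

\begin{proof}
Fix a flag in $F$, and call a configuration \emph{normalized} if $p_{i_0},\dots,p_{i_d}$ is the standard basis. By Lemma~\ref{lem:flag}, each configuration is normalized by a unique element of $GL_{d+1}(R)$.

Let $S\in\Sl_F(R)$. Its submatrix in the rows $i_0,\dots,i_d$ and columns $G_0,\dots,G_d$ is invertible. The entries of the Schur complement are unit multiples of $(d+2)$-minors, so they vanish. Hence every row of $S$ is a unique linear combination of the rows $i_0,\dots,i_d$. This says that $S$ comes from exactly one normalized configuration.
\end{proof}

\begin{definition}
For each facet $G$ choose a flag with $G_d=G$, and put $J_G=\{i_0,\dots,i_{d-1}\}$. The \emph{Grassmannian of $P$} is the locally closed subscheme $Gr(P)$ of $Gr(d+1,v)$ on which the Pl\"ucker coordinate of $J_G\cup\{i\}$ is zero for $i\in G\setminus J_G$ and invertible for $i\notin G$.
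\end{definition}

This is the model of \cite{GMW}, with the spanning sets of the facets taken from flags. Requiring further subsets of facets to be spanning only passes to an open subscheme.

Now suppose that $F$ contains a flag and that the $h$ facets outside $F$ are simplices. These are the conditions for a \emph{reduced slack matrix} in \cite[Definition 6.2]{GMW}. Take the minors of $S_F(\xx)$ in the columns of a fixed flag and the rows $G\cup\{i\}$, for $G\notin F$ and $i\notin G$. Let $\Sl_F^\circ\subset\Sl_F$ be the open subscheme where their product is invertible.

\begin{theorem}\label{thm:iso}
There are isomorphisms of schemes over $\ZZ$
\[
\Sl_P\cong Gr(P)\times\Gm^f\qquad\text{and}\qquad \Sl_P\cong\Sl_F^\circ\times\Gm^h,
\]
in which the tori act by scaling all columns and the columns outside $F$, respectively.
\end{theorem}

\begin{proof}
Fix one of the flags used to define $Gr(P)$. The Pl\"ucker coordinate of $\{i_0,\dots,i_d\}$ is invertible on $Gr(P)$. So an $R$-point of $Gr(P)$ is a family $(p_i)$ in which $p_{i_0},\dots,p_{i_d}$ is the standard basis and $\det(p_{J_G},p_i)$ is zero for $i\in G$ and a unit otherwise. By Lemma~\ref{lem:flag}, the normalized configurations for the set of all facets are exactly these families, together with forms $\alpha_G=\lambda_G\det(p_{J_G},\,\cdot\,)$ for units $\lambda_G$. Lemma~\ref{lem:factor} gives the first isomorphism.

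For $G\notin F$ we have $J_G=G$. Hence an $F$-configuration extends to all facets if and only if $\det(p_G,p_i)$ is a unit for all $G\notin F$ and $i\notin G$, and the extensions are then given by $h$ units $\lambda_G$. These determinants are unit multiples of the minors that define $\Sl_F^\circ$.
\end{proof}

Theorem~\ref{thm:iso} is an elementary strengthening of \cite[Theorem 4.7 and Lemma 6.6]{GMW}, and uses the same maps. It shows that the reduced model is birational to the full one when $\Sl_F^\circ$ is dense in $\Sl_F$ over $\CC$. The remaining sections examine this condition.

\section{The reduced slack model in dimension three}\label{sec:three}

We need the following classical consequence of Euler's formula; the weights in its proof are those of Lebesgue \cite{Leb}.

\begin{lemma}\label{lem:euler}
A nonempty simple planar bipartite graph with minimum degree at least $3$ has a node of degree $3$ that lies on a $4$-cycle.
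\end{lemma}

\begin{proof}
We may assume that the graph is connected and drawn in the plane. Give a corner at a node of degree $a$, in a region whose boundary walk has length $b$, the weight $\frac1a+\frac1b-\frac12$. There are twice as many corners as edges, so the weights sum to $2$ by Euler's formula. Some corner therefore has positive weight. Since $a\ge3$ and $b\ge4$ is even, this corner has $a=3$ and $b=4$. As no node has degree one, a boundary walk of length $4$ is a cycle.
\end{proof}

\begin{theorem}\label{thm:three}
Let $d\le3$, and let $F$ be any set of facets of $P$ containing a flag. Then $\Sl_F$ is smooth over $\ZZ$ of relative dimension
\[
(d+1)(v+|F|-d-1)-\sum_{G\in F}|G|,
\]
and its nonempty geometric fibers are irreducible. In particular, $I_F$ and $I_P$ are prime.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the incidence graph between the vertices of $P$ and the facets in $F$. It is planar and bipartite. We claim that its nodes can be deleted one at a time so that the remaining neighbors of each deleted node are independent in every $F$-configuration.

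All $p_i$ and $\alpha_G$ are nowhere zero, because $F$ contains a flag. Any two forms $\alpha_G,\alpha_{G'}$ are independent, since each of the two facets has a vertex that is not in the other. So we may begin by deleting all vertices of $P$ that lie on at most two facets in $F$. If $d\le2$, only isolated nodes are left and the claim follows.

Let $d=3$. Two vertices lie on at most two common facets, and two facets have at most two common vertices. Each remaining vertex lies on at least three facets in $F$. Hence for any two of them there is a facet in $F$ containing the first and not the second, and so their vectors are independent. Thus any node with at most two remaining neighbors may be deleted.

If there is no such node, Lemma~\ref{lem:euler} gives a node $z$ with exactly three remaining neighbors $y_1,y_2,y_3$, and a node $z'\ne z$ adjacent to $y_1$ and $y_2$. Since $z$ and $z'$ have at most two common neighbors, $z'$ is not adjacent to $y_3$. So the vector or form at $z'$ pairs to zero with those at $y_1,y_2$, and to a unit with the one at $y_3$. As $y_1,y_2$ are independent, so are $y_1,y_2,y_3$, and we may delete $z$. This proves the claim.

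Number the nodes $z_1,\dots,z_n$ in the reverse order of deletion. Let $Y_k$ be the scheme of assignments of vectors and forms to $z_1,\dots,z_k$ such that adjacent nodes pair to zero and the earlier neighbors of each of these nodes are independent. If $z_k$ has $m$ earlier neighbors, then $Y_k$ is a vector bundle of rank $d+1-m$ over an open subscheme of $Y_{k-1}$. Hence $Y_n$ is smooth over $\ZZ$, and its nonempty geometric fibers are irreducible of dimension $(d+1)(v+|F|)-\sum_{G\in F}|G|$.

By the claim, $\Cf_F$ is an open subscheme of $Y_n$. Lemma~\ref{lem:factor} now gives the assertions about $\Sl_F$. Its complex fiber contains a point coming from $P$, so it is integral, and $I_F$ is prime.
\end{proof}

For the $3$-polytope of \cite[Example 6.8]{GMW}, with eight vertices and five quadrilaterals in $F$, the formula gives $4\cdot9-20=16$. This agrees with the computation reported there.

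\begin{corollary}\label{cor:three}
Let $d\le3$, and let $F$ contain a flag and omit $h$ facets. Then $\VV(I_F)\times\CC^h$ is birationally equivalent to $\VV(I_P)$ if and only if all omitted facets are simplices. Moreover, $I_P$ is the vanishing ideal of $\VV_+(I_P)$.
\end{corollary}

\begin{proof}
If the omitted facets are simplices, then over $\CC$ the nonempty open set $\Sl_F^\circ$ is dense by Theorem~\ref{thm:three}, and Theorem~\ref{thm:iso} applies. Otherwise
\[
\dim\VV(I_F)+h-\dim\VV(I_P)=\sum_{G\notin F}(|G|-d)>0 .
\]
Finally, $\VV_+(I_P)$ is a nonempty Euclidean open set of real points of a smooth irreducible variety. It is therefore Zariski dense, and $I_P$ is prime.
\end{proof}

\section{The reduced slack model in dimension four}\label{sec:four}

In dimension four, the reduced model can acquire a new component even when $I_P$ is prime and $F$ is exactly the set of nonsimplicial facets. Here and in the next section we write points of $\RR^5$ as $(r,y_1,y_2)$ with $r\in\RR^3$, and put $o_1=(0,1,0)$ and $o_2=(0,0,1)$. A pointed polyhedral cone in $\RR^5$ is identified with a $4$-polytope that is a cross-section of it.

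\begin{example}\label{ex:four}
Let $k\ge4$, and let $c_1,\dots,c_k\in\RR^3$ be the vertices of a convex $k$-gon in an affine plane missing the origin, indexed cyclically. Take the cone generated by $o_1$, $o_2$, $r_j=(c_j,1,0)$ and $r_j'=(c_j,0,1)$. It is the homogenization of the product of the $k$-gon with $\{y\ge0: y_1+y_2\ge1\}$. Its facets are
\[
T=\{r_1,\dots,r_k,r_1',\dots,r_k'\},\qquad M_j=\{r_j,r_{j+1},r_j',r_{j+1}',o_1,o_2\},
\]
and the pyramids $\{r_1,\dots,r_k,o_1\}$ and $\{r_1',\dots,r_k',o_2\}$.

Stack new vertices $w$ and $w'$ onto the two pyramids. The resulting $4$-polytope $P$ has $2k+4$ vertices. Its nonsimplicial facets are $T$, the $M_j$, and
\[
H=\{r_1,\dots,r_k,w\},\qquad H'=\{r_1',\dots,r_k',w'\}.
\]
Let $F$ consist of these facets, so that $h=2k$. The sequence $H',H,M_{j-1},M_j,T$ is a flag, so the five corresponding forms are independent in every $F$-configuration.

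Over $\CC$, let $Z_2\subset\Cf_F$ be the open set where $p_{o_1},p_{o_2}$ are independent, and let $Z_1$ be its complement. Both are nonempty: a realization of $P$ gives a point of $Z_2$, and replacing both $p_{o_1}$ and $p_{o_2}$ by their sum gives a point of $Z_1$. In each case we can choose the data in the order of the following table, with the indicated numbers of parameters.
\[
\begin{array}{c|ccccc|c}
 & p_{o_1},p_{o_2} & \alpha_T,\alpha_H,\alpha_{H'} & \alpha_{M_j} & p_{r_j},p_{r_j'} & p_w,p_{w'} & \text{total}\\ \hline
Z_2 & 10 & 15 & 3k & 2k & 8 & 5k+33\\
Z_1 & 6 & 15 & 4k & 2k & 8 & 6k+29
\end{array}
\]
As in the proof of Theorem~\ref{thm:three}, each set is open in a tower of vector bundles, so it is smooth and irreducible. Since $\dim Z_1\ge\dim Z_2$ and the sets are disjoint, $Z_1$ is not in the closure of $Z_2$. Thus $\VV(I_F)$ has exactly two components.

In a configuration for all facets, distinct vertices have independent vectors. So $\Sl_F^\circ$ lies in the piece corresponding to $Z_2$, and $I_P$ is prime by Theorem~\ref{thm:iso}. Hence $\VV(I_F)\times\CC^h$ is not birationally equivalent to $\VV(I_P)$. For $k=4$ the polytope has $12$ vertices. For $k\ge5$ the two varieties even differ in dimension, by $k-4$.
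\end{example}

\section{Universality of the slack model}\label{sec:univ}

\begin{definition}
A \emph{stabilization} of a scheme $X$ is an open subscheme of some $X\times\Aff^N$ that maps onto $X$. An open condition on it is \emph{generic} if it holds somewhere on every geometric fiber over $X$.
\end{definition}

These fibers are irreducible. So if we adjoin free variables or impose finitely many generic conditions, we again obtain a stabilization of $X$.

\begin{theorem}\label{thm:univ}
Let $X=\Spec\ZZ[x_1,\dots,x_n]/\langle f_1,\dots,f_s\rangle$, let $g\in\ZZ[x_1,\dots,x_n]$, and let $\xi$ be a real point of the open subscheme $X_g$ where $g$ is invertible. For every $d\ge4$ there are a $d$-polytope $P$ and a simplicial facet $G^*$ such that the set $F$ of all other facets contains a flag, and:
\begin{enumerate}[label=(\roman*)]
\item $\Sl_F$ is isomorphic to a stabilization of $X$;
\item the image of $\Sl_F^\circ$ in $X$ is $X_g$, so that $\Sl_P$ is a stabilization of $X_g$;
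\item some point of $\VV_+(I_P)$ lies over $\xi$.
\end{enumerate}
\end{theorem}

Conversely, every pair $(\Sl_F,\Sl_F^\circ)$ is itself of the form $(X,X_g)$ and has a real point in $X_g$. So the theorem describes all such pairs up to stabilization.

For the proof, we encode $X$ by concurrencies among lines and record each line by a chord of an ellipse. Each concurrency is then enforced by a facet which is a triangular prism. Polygons through the edge $o_1o_2$ ensure that all of these facets refer to the same chords.

\subsection{Encoding the equations}

The lines will be points of the dual plane, and we construct these points first.

\begin{lemma}\label{lem:lines}
There are a finite set $\Lambda\supset\{E_1,E_2,E_3,E_4\}$, two sets $\DD,\NN$ of triples in $\Lambda$, and a further triple $\tau^*$, with the following properties. The set $\NN$ contains all triples in $\{E_1,\dots,E_4\}$. Let $W$ be the scheme of families $(q_\lambda)_{\lambda\in\Lambda}$ of everywhere distinct points of $\PP^2$ such that
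\[
q_{E_1}=(1:0:0),\quad q_{E_2}=(0:1:0),\quad q_{E_3}=(0:0:1),\quad q_{E_4}=(1:1:1),
\]
the determinants of the triples in $\DD$ vanish, and those of the triples in $\NN$ vanish nowhere. Then $W$ is a stabilization of $X$, each $q_\lambda$ has a coordinate that is invertible on $W$, and the determinant of $\tau^*$ is a unit times $g$.
\end{lemma}

\begin{proof}
Let $t$ be a new variable, put $u_j=x_j+t$, and let $\nu\ge1$ exceed the degrees of $f_1,\dots,f_s,g$. Each of these polynomials has the form $(t^\nu+\varphi_+)-(t^\nu+\varphi_-)$, where $\varphi_\pm$ are sums of monomials in $u_1,\dots,u_n,t$ of degree less than $\nu$, with repetitions allowed. Form these monomials, and then add them one at a time to $t^\nu$. This gives a list of elements of $\ZZ[x_1,\dots,x_n,t]$ such that:
\begin{itemize}
\item the list begins with $u_1,\dots,u_n,t$, and each later entry is $uu'$, $u+u'$ or $u+1$ for earlier entries $u,u'$;
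\item every entry is monic of positive degree in $t$;
\item each of $f_1,\dots,f_s,g$ is the difference of two entries in different positions.
\end{itemize}

We identify labels with points and write $(x,y)$ for $(x:y:1)$. Then $E_1E_2$ is the line at infinity, and the vertical lines are those through $E_2$. For each entry $u$ we construct a point $Q_u$ with abscissa $u$, starting from $Q_0=E_3$ and $Q_1=E_4$. For every entry $u$ we put the triples $E_1E_2Q_u$, $E_2Q_0Q_u$ and $E_2Q_1Q_u$ into $\NN$. These say that $Q_u$ is an affine point and that $u$ and $u-1$ are units. The latter conditions are generic because $u$ is monic in $t$.

For the first $n+1$ entries, $Q_u$ is a new point with two free coordinates. Their abscissas define $t$ and $x_j=u_j-t$.

For an entry $u+u'$ (where $u'=1$ is allowed) or $uu'$, we add six points $O,A,B,C,D,D'$. We put $E_2Q_0O$, $E_2Q_uA$, $E_2Q_{u'}B$ into $\DD$, and $E_1E_2O$, $E_1E_2A$, $E_1E_2B$, $OAB$ into $\NN$. Since $u$ and $u'$ are units, these conditions say exactly that
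\[
O=(0,\eta),\qquad A=(u,\eta+\beta u),\qquad B=(u',\eta+\gamma u')
\]
for unique parameters $\eta,\beta,\gamma$ with $\gamma-\beta$ a unit.

For a sum, we put $E_1E_2D$, $OAD$, $E_1E_2D'$, $OBD'$, $BDC$, $AD'C$ into $\DD$. Then
\[
D=(1:\beta:0),\qquad D'=(1:\gamma:0),\qquad C=(u+u',\,\eta+\beta u+\gamma u').
\]
For a product, we put $E_2Q_1D'$, $OAD'$, $E_1E_2D$, $BD'D$, $OBC$, $ADC$ into $\DD$. Then
\[
D'=(1,\eta+\beta),\qquad D=(u'-1:\gamma u'-\beta:0),\qquad C=(uu',\,\eta+\gamma uu').
\]
In both cases each of $D,D',C$ is the intersection of two everywhere distinct lines. So over any ring these triples are equivalent to the displayed formulas. We take $C$ as the point of the new entry.

The six new points are distinct. For a sum they are the vertices and side directions of a nondegenerate parallelogram. For a product, $O,D',A$ and $O,B,C$ lie on two different lines, with abscissas $0,1,u$ and $0,u',uu'$, and $D$ is at infinity. It is a generic condition that they differ from all earlier points: $\eta$ moves each new affine point, and $\beta$ or $\gamma$ moves each new point at infinity. The same holds for the initial points $Q_u$, whose ordinates are free.

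So far we have an open subscheme of an affine space whose coordinates include $x_1,\dots,x_n$, and it is a stabilization of $\Aff^n$. The determinant of $E_2Q_uQ_{u'}$ is $\pm(u-u')$. For each expression $f_j=u-u'$ we put this triple into $\DD$, and for $g=u-u'$ we call it $\tau^*$.
\end{proof}

\subsection{Construction of the polytope}

The fiber of $W$ over $\xi$ is a nonempty open subscheme of a real affine space, so it has a real point. Regard its $q_\lambda$ as linear forms on $\RR^3$, that is, as distinct lines in the projective plane. The triples in $\DD$ are concurrent, and those in $\NN\cup\{\tau^*\}$ are not.

Choose an affine chart $\{\omega=1\}\subset\RR^3$ in which none of the lines is at infinity. Choose a segment whose interior crosses all the lines, at distinct points. A sufficiently thin ellipse with this segment as its major axis surrounds no intersection point of two lines and passes through none. The lines thus cut out pairwise disjoint chords $a_\lambda b_\lambda$, where the $a_\lambda$ lie on one side of the axis. Of any three chords, one separates the other two. We call the endpoints \emph{marks}, and rescale so that $q_\lambda=a_\lambda\times b_\lambda$.

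We now define some $3$-polytopes, called \emph{blocks}. Their vertices have the form $(r,\eta)$ with $\omega(r)=1$, and we call $\eta$ the height. A vertex $(c,\eta)$ with $c$ a mark is said to be \emph{over} $c$.

For each set of three marks $c,c',c''$, listed in some order, take the tetrahedron
\begin{equation}\label{eq:tet}
(c,0),\quad (c',0),\quad (c'',0),\quad (c'',1).
\end{equation}

For each triple in $\DD\cup\NN\cup\{\tau^*\}$, number its chords $1,2,3$ with chord $2$ in the middle, and take the convex hull of
\begin{equation}\label{eq:prism}
(a_1,0),\ (b_1,0),\quad (a_2,0),\ (b_2,0),\quad (a_3,q_2(a_3)),\ (b_3,q_2(b_3)).
\end{equation}
Let $e_j$ be the pair of vertices over $a_j,b_j$. By the Binet--Cauchy identity, the determinant of the four vectors in $e_1\cup e_3$ is
\begin{equation}\label{eq:det}
q_1(a_3)q_2(b_3)-q_1(b_3)q_2(a_3)=\det(q_1,q_2,q_3).
\end{equation}

Up to sign, the heights in \eqref{eq:prism} are the values of a convex function with a single fold along chord $2$. So, after a reflection if necessary, the lower faces are the quadrilaterals $e_1\cup e_2$ and $e_2\cup e_3$. Each lifted segment $a_2b_j$ lies in one of them and passes strictly below the lifted segment $a_1a_3$. Hence the triangle over $a_1a_2a_3$ is a face, and likewise the one over $b_1b_2b_3$. The rest of the boundary is the upper hull of $e_1\cup e_3$.

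By \eqref{eq:det}, for a triple in $\DD$ this is a third quadrilateral, and the block is a triangular prism. For the other triples it consists of two triangles. In that case we stack an \emph{extra vertex} onto one of them, near its barycenter, so that it lies over the interior of the ellipse. We call the other triangle the \emph{test triangle} of the block. Let $t^*$ be the test triangle for $\tau^*$.

Number the blocks $T_1,\dots,T_m$, and place $T_j$ in $\RR^5$ by the injective linear map
\[
(r,\eta)\longmapsto\big(r,\ \omega(r)(j,1/j)+\varepsilon\eta\,(j,-1/j)\big),
\]
where $\varepsilon>0$ is small. Let $Q$ be the cone generated by the blocks and $o_1,o_2$. It is pointed, since $y_1+y_2$ is positive on all generators. It has the following faces.
\begin{itemize}
\item Each block $T_j$ is a facet. Indeed, the form $y_1+j^2y_2-2j\,\omega(r)$ vanishes on $T_j$, is positive on $o_1,o_2$, and takes the values $(k-j)^2/k+O(\varepsilon)$ on $T_k$. In particular, the blocks are pairwise disjoint.
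\item The form $\omega(r)$ exposes the edge $o_1o_2$.
\item The tangent to the ellipse at a mark $c$ exposes a polygon $\Pi_c$. Its vertices are $o_1$, $o_2$, and the vertices over $c$ of all blocks.
\end{itemize}
Let $\Delta$ be the complex of all faces of the blocks and of the polygons $\Pi_c$. It contains every vertex of $Q$.

The stellar subdivision of the boundary of a polytope at a face of positive dimension is again the boundary of a polytope. It is obtained by adding one vertex just beyond that face \cite{ES}. Subdivide all proper faces of $Q$ outside $\Delta$, in order of decreasing dimension, and call the resulting $4$-polytope $P$. We refer to the added vertices as \emph{new}.

The faces in $\Delta$ survive, and each step only creates pyramids over existing faces. Hence every proper face of $P$ is an iterated pyramid, with new vertices as apexes, over a possibly empty face in $\Delta$. In particular, the triangle $t^*$ lies in its block and in exactly one other facet $G^*$, which is a tetrahedron with a new vertex as apex. Let $F$ be the set of facets other than $G^*$.

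Suppose that a proper face $\sigma$ of $P$ has a vertex $i\notin G^*$. Take a maximal chain through $\{i\}$ and $\sigma$. In a flag for this chain, $G_1,\dots,G_4$ contain $i$, and for $G_0$ we may take a block that misses $i$. So the flag lies in $F$, and Lemma~\ref{lem:flag} gives the following.
\begin{itemize}
\item[$(*)$] If $\sigma\not\subset G^*$, then in every $F$-configuration the span of $\sigma$ is a direct summand of rank $\dim\sigma+1$, and every vertex outside $\sigma$ avoids it.
\end{itemize}
For each $G\in F$ we take $J_G$ from such a flag.

\subsection{The slack scheme of the polytope}

Let $Z$ be the scheme whose $R$-points consist of the following data.
\begin{enumerate}[label=(Z\arabic*)]
\item A vector in $R^3$ for each mark, denoted by the same letter. We require that any three of these form a basis, that the forms $q_\lambda=a_\lambda\times b_\lambda$ define a point of $W$, and that $a_{E_4}$ has first coordinate $1$.
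\item For each block $T$, a linear map $\Psi_T:R^3\to R^2$ and a nowhere zero vector $s_T\in R^2$, with $\Psi_{T_1}=0$.
\item A unit $\mu_i$ for each vertex $i$ over a mark, with $\mu_i=1$ for one chosen vertex over each mark.
\item A vector $(r_i,\eta_i)\in R^3\times R$ for each extra vertex, and a vector $p_i\in R^5$ for each new vertex.
\end{enumerate}
Each $q_\lambda$ has an invertible coordinate, so a vector in its kernel is given by two free parameters. The basis condition in (Z1) is generic because the lines $q_\lambda$ are distinct. Hence $Z$ is a stabilization of $X$.

Put $\iota_T(r,\eta)=(r,\Psi_Tr+\eta s_T)$, and let $H_T$ be the image of $\iota_T$, a direct summand of rank $4$. A point of $Z$ assigns a vector to every vertex of $P$, as follows. We put $p_{o_1}=o_1$ and $p_{o_2}=o_2$. For a vertex $i$ of $T$ over $c$, we put $p_i=\mu_i\,\iota_T(c,\eta_i)$, where the height $\eta_i$ is given by \eqref{eq:tet} or \eqref{eq:prism}. For an extra vertex of $T$, we put $p_i=\iota_T(r_i,\eta_i)$.

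On $Z$, the vertices of a face $\sigma\in\Delta$ lie in a module generated by $\dim\sigma+1$ vectors. This is clear for simplices, for blocks, for the polygons $\Pi_c$, and for the quadrilaterals $e_1\cup e_2$ and $e_2\cup e_3$. For the quadrilateral $e_1\cup e_3$ of a triple in $\DD$, it follows from \eqref{eq:det}, since any three of its vertices are independent. The same bound then holds for all proper faces of $P$. In particular,
\begin{equation}\label{eq:vanish}
\det(p_{J_G},p_i)=0\quad\text{on $Z$, for every facet $G$ and every $i\in G$.}
\end{equation}

\begin{lemma}\label{lem:normal}
Every $GL_5(R)$-orbit of $F$-configurations contains exactly one configuration whose vectors come from a point of $Z(R)$, and this point is unique.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flag}, the vectors $p_{o_1},p_{o_2}$ are part of a basis, so we may assume that they are $o_1,o_2$. The transformations that remain are
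\[
(r,y)\mapsto(Mr,\,y+Nr),\qquad M\in GL_3(R),\quad N\in R^{2\times3}.
\]
Write $\bar p_i\in R^3$ for the first component of $p_i$. Apply $(*)$ to $\Pi_c$ and to $o_1o_2$. It shows that the vectors $\bar p_i$, for $i$ over $c$, all generate the same summand of rank one. So $\bar p_i=\mu_ic$ for a unique vector $c$ and unique units $\mu_i$ as in (Z3).

Suppose that three of the vectors $c,c',c''$ were dependent over some residue field. Then their tetrahedron \eqref{eq:tet} would lie in a hyperplane together with $o_1$ and $o_2$. By $(*)$, the tetrahedron spans this hyperplane and $o_1$ avoids it, a contradiction. Hence any three form a basis. It follows that the $q_\lambda=a_\lambda\times b_\lambda$ are everywhere distinct, and that $q_\lambda$ takes unit values on all marks other than $a_\lambda,b_\lambda$.

For a block $T$ of type \eqref{eq:tet}, the first three vertices determine $\Psi_T$, and the fourth determines $s_T$. The vector $s_T$ is nowhere zero by $(*)$.

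Let $T$ be of type \eqref{eq:prism}. By $(*)$, the spans of $e_1\cup e_2$ and $e_2\cup e_3$ have rank $3$. They project onto $R^3$, so they are the graphs of linear maps $\Psi_T$ and $\Psi'_T$. These maps agree on $a_2$ and $b_2$. Therefore $\Psi_T'-\Psi_T=q_2(\cdot)\,s_T$ for a unique $s_T$, and $s_T$ is nowhere zero because the vertices in $e_3$ avoid the first graph. The span of $T$ contains $H_T$ and has rank $4$, so it equals $H_T$. An extra vertex is thus $\iota_T(r_i,\eta_i)$ for a unique $(r_i,\eta_i)$.

In the coordinates $(r,\eta)$ on $H_T$, the determinant of $e_1\cup e_3$ is a unit times $\det(q_1,q_2,q_3)$, by \eqref{eq:det}. For a triple in $\DD$ it vanishes, by $(*)$ for the quadrilateral $e_1\cup e_3$. For a triple in $\NN$ it is a unit, by $(*)$ for the test triangle.

In particular, $q_{E_1},\dots,q_{E_4}$ form a projective frame. Putting this frame in standard position determines $M$ up to a unit. The first coordinate of $a_{E_4}$ is then a unit, and setting it equal to $1$ determines $M$. Finally, the condition $\Psi_{T_1}=0$ determines $N$.
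\end{proof}

\begin{lemma}\label{lem:generic}
Let $\zeta$ be a geometric point of $X$, let $\rho$ be a proper face of $P$, and let $i\notin\rho$ be a vertex. Assume that $\rho\notin\{t^*,G^*\}$ or $g(\zeta)\ne0$. Then, at a general point of the fiber of $Z$ over $\zeta$, the vector $p_i$ is not in the span of $\rho$.
\end{lemma}

\begin{proof}
The new vertices carry general vectors, and the span of a proper face has dimension at most $4$. So it suffices to treat the case where $\rho\in\Delta$ and $i$ is a vertex of $Q$. Notice that the only faces built as iterated pyramids over $t^*$ are $t^*$ and $G^*$. There are three cases.

\emph{Case 1: $\rho\subset\Pi_c$.} If $i\notin\Pi_c$, then $\bar p_i$ is not a multiple of $c$. This follows from (Z1) for a vertex over a mark, and from generality for an extra vertex. If $i\in\Pi_c$, it suffices to see that any three vertices of $\Pi_c$ are independent. The vertices over $c$ are multiples of $(c,\Psi_Tc+\eta s_T)$. A block contributes at most two of them, and if it contributes two, their second components differ by $s_T$. So, up to a common translation, the second components are general points of the plane. This gives the required independence.

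\emph{Case 2: $\rho\subset T$ and $i\notin T$, for a block $T$.} The hyperplane $H_T$ misses $o_1$ and $o_2$ when both entries of $s_T$ are nonzero. It misses a vertex $i$ of another block $T'$ because $\bar p_i\ne0$ and $\Psi_T-\Psi_{T'}$ is general.

\emph{Case 3: $\rho\subsetneq T$ and $i\in T$, for a block $T$.} The vertices of a tetrahedron \eqref{eq:tet} are independent, so let $T$ be of type \eqref{eq:prism}. An extra vertex is general in $H_T$, so we need only consider the six vertices over marks. Any three of them are independent by (Z1).

Consider four of them that do not form a union of two pairs $e_j$. They consist of one pair and one vertex from each of the other two. Three of the four then span the plane $\eta=0$ of $e_1\cup e_2$ or the plane $\eta=q_2(r)$ of $e_2\cup e_3$. The fourth is off this plane, since $q_2$ is nonzero on $a_1,b_1,a_3,b_3$. So these four vertices are independent.

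This settles every case except the one where $\rho$ is a test triangle and $\rho\cup\{i\}=e_1\cup e_3$. There the determinant \eqref{eq:det} is nonzero, by the definition of $W$ if $\rho\ne t^*$, and because $g(\zeta)\ne0$ if $\rho=t^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
First let $d=4$. Let $U\subset Z$ be the open subscheme where $\det(p_{J_G},p_i)$ is invertible for all $G\in F$ and $i\notin G$. By \eqref{eq:vanish}, a point of $U$ and units $\lambda_G$ give an $F$-configuration with $\alpha_G=\lambda_G\det(p_{J_G},\,\cdot\,)$. By Lemmas~\ref{lem:flag} and~\ref{lem:normal}, each orbit of $F$-configurations arises in this way exactly once. So Lemma~\ref{lem:factor} gives
\[
\Sl_F\cong U\times\Gm^{|F|}.
\]

For $G\in F$, the flag that defines $J_G$ starts at a vertex outside $G^*$, so neither $t^*$ nor $G^*$ is among its faces. By Lemma~\ref{lem:generic}, at a general point of each geometric fiber the vectors $p_{J_G}$ are independent, and no vertex outside $G$ lies in their span. Thus the conditions defining $U$ are generic, which proves (i).

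The subscheme $\Sl_F^\circ$ is defined by the corresponding conditions for $G^*$. If $g(\zeta)\ne0$, they hold at a general point over $\zeta$, again by Lemma~\ref{lem:generic}. If $g(\zeta)=0$, then \eqref{eq:det} shows that the fourth vertex of $e_1\cup e_3$ lies in the span of $t^*$, so they fail at every point over $\zeta$. Together with Theorem~\ref{thm:iso}, this proves (ii).

The convex realization from which we constructed $P$ gives a point of $\VV_+(I_P)$. Its lines $q_\lambda$ are the chosen point of $W$ over $\xi$, which proves (iii).

For $d>4$, take iterated pyramids over $P$ and $G^*$. Each pyramid adds a diagonal block of size $1\times1$ to the full and to the reduced slack matrix. It therefore multiplies each of the schemes by $\Gm$.
\end{proof}

\subsection{Consequences for slack ideals}

\begin{corollary}\label{cor:univ}
For every $d\ge4$, each of the following occurs for some $d$-polytope $P$.
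\begin{enumerate}[label=(\roman*)]
\item The ideal $I_P$ is primary but not radical, with any prescribed multiplicity $m\geq2$.
\item The ideal $I_P$ has an embedded prime.
\item The ideal $I_P$ is prime, but deleting the column of one simplicial facet gives a variety $\VV(I_F)$ with any prescribed positive number of components.
\item The ideal $I_P$ is prime, but after deleting one such column, $\dim(\VV(I_F)\times\CC)$ exceeds $\dim\VV(I_P)$ by any prescribed amount.
\end{enumerate}
Moreover, every singularity of a scheme of finite type over $\ZZ$ at a real point occurs, up to a smooth factor, on the slack scheme of a $d$-polytope at a point of $\VV_+(I_P)$.
\end{corollary}

\begin{proof}
The associated primes of a polynomial ring over a Noetherian ring $A$ are the extensions of those of $A$. A stabilization contains the generic point of every fiber. Hence, over $\CC$, a scheme and its stabilizations have corresponding associated points, with the same multiplicities.

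Now apply Theorem~\ref{thm:univ}. For (i), take the equation $x^m=0$ and $g=1$. For (ii), take $x^2=xy=0$ and $g=1$. For (iii), take $x(x-1)\cdots(x-m)=0$ and $g=(x-1)\cdots(x-m)$, which gives $m+1$ components. For (iv), take $xy_1=\dots=xy_m=0$ and $g=x$, which gives excess $m-1$. For the last assertion, take an affine neighborhood of the given point and $g=1$.
\end{proof}

Thus slack ideals of $d$-polytopes are always radical if and only if $d\le3$, and the irreducibility hypothesis of \cite[Proposition 6.9]{GMW} can be dropped for all $d$-polytopes if and only if $d\le3$. In higher dimensions, Theorem~\ref{thm:iso} gives a replacement that needs no such hypothesis: one inverts the minors of the deleted facets. By Theorem~\ref{thm:univ}, this step cannot be omitted in general, even for a single facet.

\end{document}
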